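\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{exam}[teo]{Example}
\newtheorem{obs}[teo]{Remark}

\title{Virtual fibrations of Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a right-angled Artin group which virtually fibers with kernel of type $\F_n$ already fibers with
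kernel of type $\F_n$. This answers a question of Zaremsky. The same holds for all even Artin groups and all Artin
groups of FC-type. In the right-angled case we extend the result to arbitrary infinite quotients, and for $n=2$ we
show that the obstruction is invariant under quasi-isometry.
\end{abstract}

\maketitle

\section{Introduction}
An Artin group $A$ is defined by a labeled graph, and much of its topology is reflected in a finite simplicial
complex $L$ built from that graph, called the nerve. The best known instance is the theorem of Bestvina and
Brady~\cite{BB}. If $A$ is right-angled and $\ell:A\to\ZZ$ sends every standard generator to $1$, then $\ker\ell$
is of type $\F_n$ exactly when $L$ is $(n-1)$-connected, and of type $\FP_n$ exactly when $L$ is $(n-1)$-acyclic.

A group is \emph{$\F_n$-fibered} if it has an epimorphism onto $\ZZ$ with kernel of type $\F_n$. Many groups acquire
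such a map only after passing to a subgroup of finite index. For residually finite rationally solvable (RFRS)
groups, Kielak~\cite{Kielak} and Fisher~\cite{Fisher} characterized the homological version of virtual fibering,
over a field, by the vanishing of $\ell^2$-Betti numbers. These methods cannot distinguish type $\FP_2$ from finite
presentability, and the search for a homotopical counterpart is raised as a challenge in~\cite{Kielak-survey}.
A basic case is the following question of Zaremsky, recorded in~\cite[\S1]{FHL}:
\emph{if a right-angled Artin group is virtually $\F_n$-fibered, must it be $\F_n$-fibered?}

Our main goal is to show that the answer is yes for every $n$. The proof applies to every Artin group whose Deligne
complex is CAT(0). This class contains the groups of FC-type, the even groups and the two-dimensional
groups~\cite{CD,Charney}, and is conjectured in~\cite{CD} to contain all Artin groups.

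The closest earlier result is due to Fisher, Hughes and Leary~\cite{FHL}. They answered the question with $\F_n$
replaced by $\FP_n(R)$, where $R$ is a skew field, $\ZZ$ or $\ZZ/m$, and left finite presentability open.
The fibrations of a right-angled Artin group itself were determined in~\cite{MMV1,BG}. For non-resonant characters,
the homology of $L$ gives the free part of the homology of the kernel; see~\cite{PS} for right-angled groups
and~\cite{BCM} for even groups of FC-type. Recently, Ardaiz Gal\'e, Escart\'in Ferrer and Mart\'inez
P\'erez~\cite{AEM} proved that if $A$ satisfies the $K(\pi,1)$-conjecture, then the homological invariant
$\Sigma^n(A;\ZZ)$ is dense or empty according to whether or not $L$ is $(n-1)$-acyclic. The homotopical version of
their criterion assumes that $L$ is simply connected. Here simple connectivity is a conclusion, and it is drawn
from a fibration of an arbitrary subgroup of finite index.

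We now describe the contents. In \S\ref{sec:prelim} we recall the Salvetti and Deligne complexes and the
$\Sigma$-invariants. In \S\ref{sec:sigma} we prove Theorem~\ref{teo:sigma}: if the Deligne complex is CAT(0) and $H$
has finite index in $A$, then $\Sigma^n(H)$ is dense when $L$ is $(n-1)$-connected and empty otherwise. To do this we
perturb a character of $H$, place a copy of $L$ at arbitrarily large height, and retract back onto $L$ along
geodesics. Geodesic retractions onto links were used in a similar way in~\cite{BB,BG,BM}. The answer to Zaremsky's
question follows in Theorem~\ref{teo:main}, which states that
$$
A \text{ is virtually $\F_n$-fibered}\iff A \text{ is $\F_n$-fibered}\iff L \text{ is $(n-1)$-connected}.
$$
The remaining sections strengthen this in two directions. In \S\ref{sec:normal} we consider right-angled groups and
drop every condition on the quotient. For instance, Theorem~\ref{teo:normal} shows that if $L$ is neither a join nor
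$(n-1)$-connected, then every non-trivial normal subgroup of type $\F_n$ in a finite index subgroup of $A$ has finite
index. In \S\ref{sec:qi} we prove Theorem~\ref{teo:qi}: if the Deligne complex is CAT(0) and $L$ is not simply
connected, then no group quasi-isometric to $A$ is $\F_2$-fibered. We close with a right-angled Artin group which
fibers with kernel of type $\FP$ but is not virtually $\F_2$-fibered.

\section{Preliminaries}
\label{sec:prelim}
Throughout, $n\geq 1$ is an integer, and homology has integer coefficients unless others are indicated.

\subsection{Artin groups and their nerves}
Let $\Gamma$ be a finite simplicial graph with vertex set $V\neq\emptyset$, in which each edge $\{u,v\}$ carries an
integer label $m_{uv}\geq 2$. The \emph{Artin group} $A=A_\Gamma$ is generated by $V$, with one relation
$uvu\cdots=vuv\cdots$ for each edge, both sides having length $m_{uv}$. Adding the relations $v^2=1$ gives the
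associated Coxeter group. For $T\subseteq V$, the subgroup $A_T$ generated by $T$ is the Artin group of the induced
subgraph, and $A_T\cap A_U=A_{T\cap U}$~\cite{Lek}.

A subset $T$ is \emph{spherical} if its Coxeter group is finite. The \emph{nerve} $L$ is the simplicial complex
whose simplices are the non-empty spherical subsets. The group $A$ is \emph{right-angled} if all labels are $2$,
\emph{even} if all labels are even, and of \emph{FC-type} if $L$ is a flag complex. Right-angled groups are both even
and of FC-type.

We write $\ell:A\to\ZZ$ for the homomorphism with $\ell(v)=1$ for all $v\in V$. If $T\neq\emptyset$ is spherical,
the square $\Delta_T^2$ of its Garside element is central in $A_T$ and $\ell(\Delta_T^2)>0$~\cite{BS,Deligne}.

\subsection{The Salvetti and Deligne complexes}
\label{sec:complexes}
We refer to~\cite{CD,CD-finite} for the following facts. The universal cover $Y$ of the Salvetti complex is a regular
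CW-complex on which $A$ acts freely and cocompactly. It has one cell $(g,T)$ of dimension $|T|$ for each $g\in A$ and
each spherical $T$. Every face of $(g,T)$ has the form $(ga,R)$ with $a\in A_T$ and $R\subseteq T$. We put
$y_0=(1,\emptyset)$. For spherical $T$, the cells $(g,R)$ with $g\in A_T$ and $R\subseteq T$ form a subcomplex $Y_T$.
It is the universal cover of the Salvetti complex of $A_T$, and it is contractible by~\cite{Deligne}.

The \emph{Deligne complex} $D$ is the order complex of the set of cosets $gA_T$, with $T$ spherical, ordered by
inclusion. Let $x_0$ be the vertex $A_\emptyset=\{1\}$. Its link is spanned by the subgroups $A_T$ with
$T\neq\emptyset$. This link is the barycentric subdivision of $L$, and we identify it with $L$. The closed star $K$
of $x_0$ is the cone on $L$.

The assignment $(g,T)\mapsto gA_T$ preserves order. It therefore defines a map
$$
p:Y\longrightarrow D,\qquad p^{-1}(x_0)=\{y_0\},
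$$
which is simplicial on the barycentric subdivision of $Y$. The complexes $Y$ and $D$ are homotopy equivalent, and the
\emph{$K(\pi,1)$-conjecture} asserts that they are contractible.

We say that \emph{$D$ is CAT(0)} if its simplices can be given compatible, $A$-invariant Euclidean metrics for which
the length metric on $D$ is CAT(0). In that case the $K(\pi,1)$-conjecture holds for $A$.

\begin{teo}[\cite{CD,Charney}]
\label{teo:cat0}
The complex $D$ is CAT(0) if $A$ is of FC-type, and also if every irreducible spherical subset of $V$ has at most two
elements.
\end{teo}

The first case uses the cubical metric and the second uses the Moussong metric. The second case covers all
two-dimensional Artin groups. It also covers all even ones, because every finite irreducible Coxeter group of rank at
least three has a label $3$.

\subsection{The $\Sigma$-invariants}
Let a group $G$ act freely and cocompactly on a contractible CW-complex $X$, and let $\chi:G\to\RR$ be a non-zero
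homomorphism, or \emph{character}. Choose a \emph{height function} $h:X^{(0)}\to\RR$ with $h(gx)=\chi(g)+h(x)$.
Let $X^{\geq r}$ be the largest subcomplex all of whose vertices have height at least $r$.

By definition, $\chi\in\Sigma^n(G)$ if there is $d\geq 0$ such that, for all $r\in\RR$ and $0\leq i<n$, every map
$\Sph^i\to X^{\geq r}$ is null-homotopic in $X^{\geq r-d}$. By translation, it is equivalent to require this for
$r=0$ only. The larger set $\Sigma^n(G;\ZZ)$ is defined by requiring instead that
$\tilde H_i(X^{\geq r})\to\tilde H_i(X^{\geq r-d})$ be zero for $i<n$. Neither set depends on $X$ or $h$. We will use
the following known results.

\begin{teo}
\label{teo:known}
Let $G$ and $\chi$ be as above.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{k:open} The sets $\Sigma^n(G)$ and $\Sigma^n(G;\ZZ)$ are open in $\Hom(G,\RR)$.
\item\label{k:kernel} If $\chi(G)\subseteq\ZZ$, then $\ker\chi$ is of type $\F_n$ if and only if both $\chi$ and
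$-\chi$ lie in $\Sigma^n(G)$.
\item\label{k:center} If $\chi$ does not vanish on the center of $G$, then $\chi\in\Sigma^m(G)$ for all $m$.
\item\label{k:action} Let $G$ act cocompactly on a simplicial complex $Z$, with each simplex stabilizer $G_\sigma$
fixing $\sigma$ pointwise. Assume that every $G_\sigma$ has a finite classifying space, and that $\chi|_{G_\sigma}$
is non-zero and lies in $\Sigma^n(G_\sigma)$. If $Z$ is $(n-1)$-connected, then $\chi\in\Sigma^n(G)$. If $Z$ is
$(n-1)$-acyclic, then $\chi\in\Sigma^n(G;\ZZ)$.
\end{enumerate}
\end{teo}

Parts \ref{k:open} and \ref{k:kernel} are due to Bieri and Renz~\cite{BR,Renz}; see also~\cite{BiGe}.
Part~\ref{k:center} is~\cite[Lemma~2.1]{MMV2}. Part~\ref{k:action} is a special case of theorems of Meinert and
Schmitt, stated in~\cite[\S3]{MMV1}. All four are collected in~\cite[\S2]{AEM}.

\section{On the $\Sigma$-invariants of subgroups of finite index}
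\label{sec:sigma}
In this section $H$ is a subgroup of finite index in $A$. For a character of $H$ we use a height function on $Y$ with
$h(y_0)=0$. Thus $p(Y^{\geq r})\subseteq D\setminus\{x_0\}$ whenever $r>0$.

\subsection{A retraction onto the nerve}

\begin{lem}
\label{lem:retraction}
If $D$ is contractible, then the inclusion $L\to D\setminus\{x_0\}$ induces isomorphisms in homology. If $D$ is
CAT(0), then there is a retraction $\rho:D\setminus\{x_0\}\to L$.
\end{lem}

\begin{proof}
By excision, $H_*(K,K\setminus\{x_0\})\cong H_*(D,D\setminus\{x_0\})$. The cone $K$ is contractible and
$K\setminus\{x_0\}$ deformation retracts onto $L$. This gives the first statement.

Suppose that $D$ is CAT(0). Choose $\varepsilon>0$ such that the closed $\varepsilon$-ball about $x_0$ lies in $K$.
For $x\neq x_0$, take the point of the geodesic $[x_0,x]$ at distance $\min\{\varepsilon,d(x_0,x)\}$ from $x_0$, and
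let $\rho(x)$ be its radial projection to $L$ in the cone $K$. Geodesics depend continuously on their
endpoints~\cite[II.1.4]{BH}, so $\rho$ is continuous. If $x\in L$, the interior of the straight segment from $x_0$ to
$x$ lies in a single open simplex. This segment is then a local geodesic, hence a geodesic, and so $\rho(x)=x$.
\end{proof}

\subsection{Non-resonant characters}
For each non-empty spherical $T$, fix a positive power $z_T$ of $\Delta_T^2$ which lies in the normal core of $H$.
The next definition is a variant, for subgroups of finite index, of the non-resonance conditions in~\cite{BCM}.

\begin{dfn}
A character $\chi$ of $H$ is \emph{non-resonant} if $\chi(gz_Tg^{-1})\neq 0$ for all $g\in A$ and all non-empty
spherical $T$.
\end{dfn}

The elements $gz_Tg^{-1}$ fall into finitely many conjugacy classes of $H$, and $\ell$ is positive on all of them.
Hence the non-resonant characters form the complement of finitely many hyperplanes in $\Hom(H,\RR)$. In particular
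they are dense, and they include $\pm\ell|_H$.

\begin{prop}
\label{prop:high}
Let $\chi$ be a non-resonant character of $H$. For every $r>0$ there is a map $j:L\to Y^{\geq r}$ such that
$p\circ j$ is homotopic in $D\setminus\{x_0\}$ to the inclusion of $L$.
\end{prop}

\begin{proof}
Let $T\neq\emptyset$ be spherical. The group $H\cap A_T$ acts freely and cocompactly on the contractible complex
$Y_T$, and $\chi$ does not vanish on its central element $z_T$. Thus $Y_T^{\geq s}=Y_T\cap Y^{\geq s}$ is non-empty
for every $s$. By Theorem~\ref{teo:known}\ref{k:center}, there is $d\geq 0$ such that every map
$\Sph^i\to Y_T^{\geq s}$ with $i<\dim L$ is null-homotopic in $Y_T^{\geq s-d}$. There are finitely many $T$, so we may
use the same $d$ for all of them.

A simplex $\sigma$ of the barycentric subdivision of $L$ is a chain of non-empty spherical subsets. Let $T(\sigma)$
be its largest member, so that $T(\tau)\subseteq T(\sigma)$ when $\tau$ is a face of $\sigma$. Put $s=r+d\dim L$. We
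define $j$ by induction on the skeleta so that
$$
j(\sigma)\subseteq Y_{T(\sigma)}^{\,\geq\, s-d\dim\sigma}.
$$
Send the vertex $T$ to any point of $Y_T^{\geq s}$. If $\dim\sigma=i>0$, then $j$ already maps $\partial\sigma$ into
$Y_{T(\sigma)}^{\geq s-d(i-1)}$, and it extends over $\sigma$ as required by the choice of $d$. The resulting map
takes values in $Y^{\geq r}$.

The cosets contained in $A_T$ span a subcomplex of $D$ which is a cone with apex $A_T$. Let $C_T$ be the complement
of $x_0$ in this cone. Since $T\neq\emptyset$, the point $x_0$ lies in the base of the cone, so $C_T$ contracts to the
apex. Moreover, $C_R\subseteq C_T$ for $R\subseteq T$. Both $\sigma$ and $p(j(\sigma))$ lie in $C_{T(\sigma)}$. We can
therefore build the required homotopy by induction on the skeleta, mapping $\sigma\times[0,1]$ into $C_{T(\sigma)}$.
\end{proof}

\subsection{Virtual fibrations}

\begin{teo}
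\label{teo:sigma}
Let $H$ be a subgroup of finite index in an Artin group $A$ with nerve $L$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{s:homotopy} Assume that $D$ is CAT(0). If $L$ is $(n-1)$-connected, then $\Sigma^n(H)$ contains every
non-resonant character. Otherwise $\Sigma^n(H)=\emptyset$.
\item\label{s:homology} Assume that $A$ satisfies the $K(\pi,1)$-conjecture. If $L$ is $(n-1)$-acyclic, then
$\Sigma^n(H;\ZZ)$ contains every non-resonant character. Otherwise $\Sigma^n(H;\ZZ)=\emptyset$.
\end{enumerate}
\end{teo}

\begin{proof}
In both cases $Y$ is contractible, so it can be used to compute the invariants of $H$.

We begin with \ref{s:homotopy}. Suppose that $\Sigma^n(H)\neq\emptyset$. Since this set is open, it contains a
non-resonant character $\chi$. Let $d$ be the constant in the definition of $\Sigma^n(H)$, choose $r>d$, and take $j$
as in Proposition~\ref{prop:high}. The composition
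\begin{equation}
\label{eq:factor}
L\xrightarrow{\ j\ } Y^{\geq r}\hookrightarrow Y^{\geq r-d}\xrightarrow{\ p\ } D\setminus\{x_0\}
\end{equation}
is homotopic to the inclusion. Following it by the retraction $\rho$ of Lemma~\ref{lem:retraction}, we obtain a map
homotopic to the identity of $L$. The middle map in~\eqref{eq:factor} makes every sphere of dimension less than $n$
null-homotopic. Hence $L$ is $(n-1)$-connected.

The converse is proved as in~\cite{AEM}. Let $D^s$ be the subcomplex of $D$ spanned by the cosets $gA_T$ with
$T\neq\emptyset$. The complex $D$ is obtained from $D^s$ by attaching the cones $gK$ along their bases $gL$, for
$g\in A$. If $L$ is $(n-1)$-connected, then the pair $(K,L)$ is $n$-connected, and hence so is $(D,D^s)$. As $D$ is
contractible, $D^s$ is $(n-1)$-connected. The group $H$ acts cocompactly on $D^s$. Each simplex stabilizer has the
form $H\cap gA_Tg^{-1}$ with $T\neq\emptyset$, and has $gz_Tg^{-1}$ in its center. By parts \ref{k:center} and
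\ref{k:action} of Theorem~\ref{teo:known}, every non-resonant character lies in $\Sigma^n(H)$.

For \ref{s:homology}, suppose that $\Sigma^n(H;\ZZ)\neq\emptyset$ and form~\eqref{eq:factor} in the same way. The
composition is zero on $\tilde H_i$ for $i<n$, and it is an isomorphism by Lemma~\ref{lem:retraction}. So $L$ is
$(n-1)$-acyclic. Conversely, we have
$\tilde H_i(D^s)\cong H_{i+1}(D,D^s)\cong\bigoplus_{g\in A}\tilde H_i(L)$, and Theorem~\ref{teo:known} applies as
before.
\end{proof}

\begin{teo}
\label{teo:main}
Let $A$ be an Artin group whose Deligne complex is CAT(0), for instance a right-angled group, an even group or a
group of FC-type. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{m:1} The nerve $L$ is $(n-1)$-connected.
\item\label{m:2} The kernel of $\ell:A\to\ZZ$ is of type $\F_n$.
\item\label{m:3} $A$ is $\F_n$-fibered.
\item\label{m:4} $A$ is virtually $\F_n$-fibered.
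\item\label{m:5} $\Sigma^n(H)\neq\emptyset$ for some subgroup $H$ of finite index in $A$.
\end{enumerate}
\end{teo}

\begin{proof}
The characters $\pm\ell$ are non-resonant, so \ref{m:1} implies \ref{m:2} by Theorems~\ref{teo:sigma}
and~\ref{teo:known}\ref{k:kernel}. The implications \ref{m:2}$\Rightarrow$\ref{m:3}$\Rightarrow$\ref{m:4} are clear.
Theorem~\ref{teo:known}\ref{k:kernel} gives \ref{m:4}$\Rightarrow$\ref{m:5}, and Theorem~\ref{teo:sigma} gives
\ref{m:5}$\Rightarrow$\ref{m:1}.
\end{proof}

\begin{cor}
No algorithm decides, from its defining graph, whether a right-angled Artin group is virtually $\F_2$-fibered.
\end{cor}

\begin{proof}
From a finite presentation one can construct a flag triangulation $L$ of its presentation complex. By
Theorem~\ref{teo:main}, the right-angled Artin group with nerve $L$ is virtually $\F_2$-fibered if and only if the
presented group is trivial. This is undecidable by the Adian--Rabin theorem.
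\end{proof}

\begin{obs}
The CAT(0) condition was used only to obtain the retraction $\rho$ and the contractibility of $D$. By
Theorem~\ref{teo:sigma}\ref{s:homology} and the Hurewicz theorem, Theorem~\ref{teo:main} therefore holds for any
Artin group satisfying the $K(\pi,1)$-conjecture, except possibly when $L$ is connected and $\pi_1(L)$ is a
non-trivial perfect group. We do not settle that case without the CAT(0) condition. A proof of the
$K(\pi,1)$-conjecture for all Artin groups has been announced in~\cite{OpenAI}. None of our theorems depends on it.
\end{obs}

\section{On normal subgroups with arbitrary quotient in the right-angled case}
\label{sec:normal}
In this section $A$ is right-angled, so $L$ is the flag complex of $\Gamma$. Let $V_1,\dots,V_c$ be the vertex sets of
the connected components of the complement graph of $\Gamma$. Then $A=A_{V_1}\times\dots\times A_{V_c}$. We call a
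subgroup of $A$ \emph{full} if it meets every non-cyclic factor $A_{V_i}$ non-trivially. If $L$ is not a join, then
every non-trivial subgroup is full.

Casals-Ruiz and Lopez de Gamiz Zearra~\cite{CL} proved that the quotient of $A$ by a finitely generated full normal
subgroup is virtually abelian. That result concerns normal subgroups of $A$ itself. For a subgroup which is normal
only in a subgroup of finite index, we need a second obstruction which does not involve characters.

\subsection{Pushing a skeleton off the vertex}
Let $\Lambda$ be a simplicial complex with vertex set $W$, possibly infinite. Denote by $S_\Lambda$ the union of the
coordinate subtori $(\RR/\ZZ)^\sigma\subseteq(\RR/\ZZ)^W$ over the simplices $\sigma$ of $\Lambda$, with the CW
topology. It has a single vertex, whose complement we denote by $S_\Lambda^*$. The group $H_1(S_\Lambda)$ is the free
abelian group $\ZZ W$ on $W$. Let $\hat S_\Lambda\subseteq\bigoplus_W\RR$ be the universal abelian cover.

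The Salvetti complex of $A$ is $S=S_L$, and $Y$ is a CAT(0) cube complex~\cite{CD-finite}. The link of the vertex of
$S$ will be denoted by $OL$. It has two vertices $v^+,v^-$ for each $v\in V$, and its simplices are the simplices of
$L$ with a choice of sign at each vertex. Forgetting signs gives a map $OL\to L$.

The first half of the next proof uses the rescaling of the equivariant chain complex which appears, for cyclic
covers, in~\cite{PS} and~\cite[\S3]{BCM}. The second half uses the Salvetti complex of the universal cover of $L$,
a construction which also appears in~\cite{Leary}.

\begin{lem}
\label{lem:push}
If the inclusion $S^{(n)}\to S$ is homotopic to a map $f$ with image in $S^*$, then $L$ is $(n-1)$-connected.
\end{lem}

\begin{proof}
We first show that $L$ is $(n-1)$-acyclic. The cellular chain complex of $\hat S$ is free over
$\ZZ[t_v^{\pm1},\,v\in V]$ on the cubes $e_\sigma=[0,1]^\sigma$, where $\sigma$ is a possibly empty simplex of $L$.
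Order $V$, and for $\sigma=\{v_0<\dots<v_i\}$ write $\sigma_a=\sigma\setminus\{v_a\}$. Then
$\partial e_\sigma=\sum_a(-1)^a(t_{v_a}-1)e_{\sigma_a}$. Consequently the chains
$$
\hat e_\sigma=\Big(\prod_{v\notin\sigma}(t_v-1)\Big)e_\sigma
\qquad\text{satisfy}\qquad
\partial\hat e_\sigma=\sum_a(-1)^a\,\hat e_{\sigma_a}.
$$
So a reduced $i$-cycle $z=\sum z_\sigma\sigma$ of $L$ gives an $(i+1)$-cycle $\hat z=\sum z_\sigma\hat e_\sigma$ of
$\hat S$. The only cube of $\hat e_\sigma$ containing the origin is $e_\sigma$, and its coefficient is
$(-1)^{|V|-i-1}$. Hence the composition
$$
H_{i+1}(\hat S)\longrightarrow H_{i+1}(\hat S,\hat S\setminus\{0\})\cong\tilde H_i(OL)\longrightarrow\tilde H_i(L)
$$
sends $[\hat z]$ to $\pm[z]$. If $i<n$, then $\hat z$ lies in $\hat S^{(n)}$, and the lift of the given homotopy moves
it off the origin. Therefore $[z]=0$.

By the Hurewicz theorem, it remains to show that $\Pi=\pi_1(L)$ is trivial when $n\geq2$. We know that $L$ is
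connected. We may assume that it is not a point, so that every vertex lies on an edge. Restrict $f$ to $S^{(2)}$,
whose fundamental group is $A$. Let $\tilde L\to L$ be the universal cover, and let $\tilde V$ be its vertex set.

\emph{Step 1: $f$ lifts to $S_{\tilde L}^*$.}
There is a map $S^*\to L$ sending $x$ to the point whose barycentric coordinates are proportional to the distances
from $x_v$ to $0$ in $\RR/\ZZ$. The natural map $S_{\tilde L}^*\to S^*$ is the pull-back of $\tilde L\to L$ along it,
so it is a covering with group $\Pi$. The group $\cG=\ZZ\tilde V\rtimes\Pi$ acts on $\hat S_{\tilde L}$ by
translations and permutations of the coordinates. The complement of the vertices in $\hat S_{\tilde L}$ is thus a
covering of $S^*$ on whose fibers $\cG$ acts simply transitively. Its pull-back along $f$ has a monodromy homomorphism
$$
A\longrightarrow\cG,\qquad v\longmapsto(\alpha_v,\gamma_v).
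$$
Write $\bar\alpha\in\ZZ V$ for the projection of $\alpha\in\ZZ\tilde V$. The projection $\hat S_{\tilde L}\to\hat S$
is equivariant with respect to the homomorphism $(\alpha,\gamma)\mapsto\bar\alpha$. Since $f$ is homotopic in $S$ to
the inclusion, it follows that $\bar\alpha_v=v$.

Let $\{u,v\}$ be an edge of $L$. As $u$ and $v$ commute, the group $C=\langle\gamma_u,\gamma_v\rangle$ is abelian and
\begin{equation}
\label{eq:cocycle}
\gamma_u\alpha_v-\alpha_v=\gamma_v\alpha_u-\alpha_u.
\end{equation}
The group $C$ acts freely on the set of vertices above $v$, so there is a $C$-equivariant map $\lambda$ from this set
to $C$. Extend it to a homomorphism $\lambda:\ZZ\tilde V\to C$ which is trivial on all other vertices. For
$\gamma\in C$ and $\alpha\in\ZZ\tilde V$ we have $\lambda(\gamma\alpha-\alpha)=\gamma^e$, where $e$ is the coefficient
of $v$ in $\bar\alpha$. Applying $\lambda$ to~\eqref{eq:cocycle} gives $\gamma_u=1$. This holds for all $u\in V$, so
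$f$ lifts to a map $\tilde f:S^{(2)}\to S_{\tilde L}^*$.

\emph{Step 2: $\tilde L\to L$ has a section over the $1$-skeleton.}
For $v\in V$, let $\mu_v\in H_1(S_{\tilde L})=\ZZ\tilde V$ be the image under $\tilde f$ of the circle of $v$. Then
$\bar\mu_v=v$. Fix an edge $\{u,v\}$ of $L$. For $a\in\tilde V$, let $w(a)\in\ZZ^2$ be the pair of coefficients of $a$
in $\mu_u$ and $\mu_v$. The sum of the vectors $w(a)$ over a fiber of $\tilde V\to V$ is $(1,0)$ above $u$, is $(0,1)$
above $v$, and is $(0,0)$ elsewhere. In particular, these vectors span $\ZZ^2$.

Suppose that $a,b\in\tilde V$ are distinct and not adjacent. Then the projection
$S_{\tilde L}\to(\RR/\ZZ)^{\{a,b\}}$ is not surjective. Its composition with the restriction of $\tilde f$ to the
torus $(\RR/\ZZ)^{\{u,v\}}$ therefore has degree zero. This degree is $\pm\det(w(a),w(b))$. Hence
\begin{equation}
\label{eq:adjacent}
w(a),\,w(b)\text{ linearly independent}\ \Longrightarrow\ a,\,b\text{ adjacent.}
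\end{equation}

Two distinct vertices $a,a'$ in one fiber are not adjacent and have no common neighbor, because $\tilde L\to L$ is
injective on closed stars. Suppose that $w(a)$ and $w(a')$ are both non-zero. By~\eqref{eq:adjacent} they are
proportional. Then any $b$ with $w(b)$ outside the line they span is a common neighbor of $a$ and $a'$, which is
impossible. So each fiber contains at most one vertex where $w\neq0$. In view of the sums over the fibers, $\mu_u$ is
a single vertex above $u$ and $\mu_v$ is a single vertex above $v$. These two vertices are adjacent
by~\eqref{eq:adjacent}.

The element $\mu_v$ does not depend on the chosen edge, so $v\mapsto\mu_v$ defines a section over $L^{(1)}$. Every
edge loop of $L$ thus lifts to a loop in $\tilde L$, and $\Pi$ is trivial.
\end{proof}

\subsection{Subgroups containing powers of the generators}

\begin{prop}
\label{prop:powers}
Let $M$ be a subgroup of infinite index in $A$. Suppose that, for some $k\geq1$, it contains $gv^kg^{-1}$ for all
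$g\in A$ and $v\in V$. If $M$ is of type $\F_n$, then $L$ is $(n-1)$-connected.
\end{prop}

\begin{proof}
Let $E$ be a contractible free $M$-CW-complex with cocompact $n$-skeleton, and let $\theta:E\to Y$ be an
$M$-equivariant map. The set $\theta(E^{(n)})$ meets only finitely many $M$-orbits of vertices of $Y$. As $M$ has
infinite index, it misses some orbit $Mgy_0$. The hypotheses are invariant under conjugation. Replacing $M$ by
$g^{-1}Mg$ and $\theta$ by $g^{-1}\theta$, we may therefore assume that
$$
\theta(E^{(n)})\subseteq Y\setminus My_0.
$$
Let $\phi:A\to M$ be the homomorphism given by $v\mapsto v^k$. Since $A$ acts freely on $Y$ and $E$ is contractible,
there is a $\phi$-equivariant cellular map $\psi:Y\to E$.

The homomorphism $\phi$ is induced by the map $S\to S$, $x\mapsto kx$. This map is cubical once the source is
subdivided into cubes of side $1/k$. Let $x$ be a vertex of the subdivision, and let $\sigma$ be the set of its
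non-zero coordinates. The link of $x$ consists of the signed simplices $\tau$ for which $\sigma\cup\tau$ is a simplex
of $L$. It embeds in $OL$, and its image is a full subcomplex because $L$ is flag. For $x=0$ the image is all of $OL$.
So, after rescaling the source, the map is a local isometry. It therefore lifts to a $\phi$-equivariant embedding
$\Phi:Y\to Y$ with closed convex image and $\Phi(y_0)=y_0$; see~\cite[\S2]{HW} and~\cite[II.4.14]{BH}. Moreover,
$\Phi(Y)$ contains a neighborhood of each point of $\Phi(Y^{(0)})=\phi(A)y_0$.

Let $\kappa:Y\to Y$ be the nearest point projection onto $\Phi(Y)$ followed by $\Phi^{-1}$. Then
$\kappa(\phi(a)y)=a\kappa(y)$ for all $a\in A$. A point outside $\Phi(Y)$ cannot project to an interior point of
$\Phi(Y)$. Hence $\kappa^{-1}(Y^{(0)})=\phi(A)y_0\subseteq My_0$, and we obtain an $A$-equivariant map
$$
\kappa\circ\theta\circ\psi:Y^{(n)}\longrightarrow Y\setminus Y^{(0)}.
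$$
The geodesic homotopy in $Y$ from this map to the inclusion is equivariant as well. Passing to the quotient by $A$
gives the hypothesis of Lemma~\ref{lem:push}.
\end{proof}

\subsection{Normal subgroups}
For $v\in V$, let $\lk(v)$ be the set of its neighbors in $\Gamma$. The following lemma uses Bass--Serre trees in the
manner of~\cite{CL}.

\begin{lem}
\label{lem:tree}
Let $H$ have finite index in $A$, and let $N$ be a finitely generated normal subgroup of $H$ which meets every factor
$A_{V_i}$ non-trivially. Then, for all $v\in V$ and $g\in A$, the image of $H\cap gA_{\lk(v)}g^{-1}$ in $H/N$ has
finite index.
\end{lem}

\begin{proof}
The group $A$ is an HNN extension of $A_{V\setminus\{v\}}$ over $A_{\lk(v)}$ with stable letter $v$. It acts
transitively on the vertices and on the edges of the Bass--Serre tree $\cT_v$. Every edge lies on the axis of a
conjugate of $v$, and hence on the axis of an element of $H$. So $\cT_v$ has no proper non-empty $H$-invariant
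subtree.

Let $J$ be the kernel of the action of $A$ on $\cT_v$, and let $U\subseteq V$ be the smallest subset with
$J\leq A_U$. Note that $v\notin U$. If $u\notin U$, then $J$ fixes a vertex of $\cT_u$. Being normal in $A$, it acts
trivially on $\cT_u$. Thus $J\leq A_{\lk(u)}$, and so $U\subseteq\lk(u)$. It follows that $U$ is a union of some of
the sets $V_i$. Therefore $J$ meets the factor containing $v$ trivially, and $N$ acts non-trivially on $\cT_v$.

The fixed set of $N$ in $\cT_v$ is $H$-invariant, so it must be empty. As $N$ is finitely generated, it contains a
hyperbolic element, it has a unique minimal invariant subtree, and it has finitely many orbits of edges in that
subtree~\cite[\S7]{Bass}. By uniqueness this subtree is $H$-invariant, so it is all of $\cT_v$. In particular, $N$ has
finitely many orbits in the $H$-orbit of the edge $gA_{\lk(v)}$, which is the assertion.
\end{proof}

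\begin{teo}
\label{teo:normal}
Let $A$ be a right-angled Artin group with flag complex $L$. Then $L$ is $(n-1)$-connected if and only if some
subgroup $H$ of finite index in $A$ has a full normal subgroup $N$ of infinite index and of type $\F_n$.
\end{teo}

\begin{proof}
If $L$ is $(n-1)$-connected, take $H=A$ and $N=\ker\ell$.

Conversely, let $H$ and $N$ be given, and put $Q=H/N$. If some factor $A_{V_i}$ is cyclic, then $L$ is a cone and
there is nothing to prove. So we may assume that Lemma~\ref{lem:tree} applies. Choose $k\geq1$ such that $H$ contains
all the elements $gv^kg^{-1}$. They fall into finitely many conjugacy classes of $H$. Since $v$ commutes with
$A_{\lk(v)}$, Lemma~\ref{lem:tree} shows that the image of each of them has a centralizer of finite index in $Q$.
These images therefore form a finite subset of $Q$ which is invariant under conjugation. The subgroup $Z$ that they
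generate is finitely generated, and its center has finite index in it.

Suppose that $Z$ has finite index in $Q$. Then $Q$ has a subgroup of finite index isomorphic to $\ZZ^b$, with
$b\geq1$. The preimage of this subgroup in $H$ maps onto $\ZZ$, and the kernel contains $N$ with quotient
$\ZZ^{b-1}$. This kernel is of type $\F_n$, so Theorem~\ref{teo:main} applies.

Suppose that $Z$ has infinite index in $Q$, and let $M$ be its preimage in $H$. Both $N$ and $Z$ are of type $\F_n$,
hence so is $M$. Now Proposition~\ref{prop:powers} applies.
\end{proof}

\begin{exam}
Fullness cannot be omitted from Theorem~\ref{teo:normal}. If $L$ is a square, then $A$ is a product of two free
groups of rank two, and each factor is a normal subgroup of type $\F_\infty$.

The theorem also fails for general even Artin groups. Let $\Gamma$ be the triangle with labels $2,4,4$. It does not
split as a join with all connecting labels equal to $2$, and its nerve is a circle. By Theorem~\ref{teo:main},
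$A_\Gamma$ is not virtually $\F_2$-fibered. However, $A_\Gamma$ is the two-strand braid group of the twice punctured
plane~\cite{Allcock}. By forgetting a strand, its pure subgroup of index two maps onto a free group of rank two, with
kernel free of rank three.
\end{exam}

\section{Fibrations of groups quasi-isometric to an Artin group}
\label{sec:qi}
We return to Artin groups whose Deligne complex is CAT(0). A group which is only quasi-isometric to $A$ need not carry
an analogue of $\ell$, so the perturbation argument of \S\ref{sec:sigma} is not available. Instead we use the
fundamental group at infinity. For an extension of infinite finitely presented groups it is known to be
pro-free (see~\cite{CLQR}). We prove directly the consequence of this fact that we need.

\subsection{A criterion for freeness}
The following lemma is classical in the theory of Lusternik--Schnirelmann category (compare~\cite{Fox}).

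\begin{lem}
\label{lem:free}
Let $Z$ be a finite connected complex which is the union of two open sets $O_+$ and $O_-$. If every loop in $O_+$ and
every loop in $O_-$ is null-homotopic in $Z$, then $\pi_1(Z)$ is free.
\end{lem}

\begin{proof}
Cover the universal cover $\tilde Z$ by the components of the preimages of $O_+$ and $O_-$. The nerve of this cover is
a connected bipartite graph. As the members of the cover are path connected, the map from $\tilde Z$ to this graph
given by a partition of unity is surjective on fundamental groups. So the graph is a tree. By hypothesis, each member
of the cover has trivial stabilizer. Thus $\pi_1(Z)$ acts freely on a tree.
\end{proof}

\subsection{Finitely presented kernels}
We will use three results on $\ell^2$-Betti numbers.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item\label{b:torus} If $G$ is $\F_n$-fibered, then $b_i^{(2)}(G)=0$ for $i\leq n$~\cite[Theorem~7.2]{Luck}.
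\item\label{b:qi} The vanishing of $b_i^{(2)}$ is a quasi-isometry invariant of finitely generated groups. This goes
back to Gromov and Pansu; see~\cite{SS}.
\item\label{b:artin} If $A$ satisfies the $K(\pi,1)$-conjecture, then
$b_i^{(2)}(A)=\dim\tilde H_{i-1}(L;\QQ)$~\cite{DL}.
\end{enumerate}

\begin{teo}
\label{teo:qi}
Let $A$ be an Artin group whose Deligne complex is CAT(0). Then $L$ is simply connected if and only if some finitely
generated group $G$ quasi-isometric to $A$ is $\F_2$-fibered. In particular, simple connectivity of the nerve is a
quasi-isometry invariant among such Artin groups.
\end{teo}

\begin{proof}
If $L$ is simply connected, we can take $G=A$ by Theorem~\ref{teo:main}. Conversely, let $G=N\rtimes\ZZ$ be
quasi-isometric to $A$, with $N$ finitely presented. By \ref{b:torus}--\ref{b:artin}, $L$ is connected and
$H_1(L;\QQ)=0$. It therefore suffices to prove that $\pi_1(L)$ is free.

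Let $B$ be a finite presentation complex for $N$. Let $X$ be the universal cover of the mapping torus of a cellular
map $B\to B$ inducing the monodromy. The group $G$ acts freely and cocompactly on $X$. The projection to the circle
lifts to a map $\eta:X\to\RR$ whose fibers are copies of the universal cover of $B$. The suspension semiflow lifts to
$G$-equivariant maps $\Psi_t:X\to X$, $t\geq0$, with $\eta\circ\Psi_t=\eta+t$. Along this semiflow, $\eta^{-1}[b,b']$
deformation retracts onto $\eta^{-1}(b')$. Hence the preimage of every non-empty interval is simply connected.

Choose a quasi-isometry between the vertex sets of $Y$ and $X$, together with a quasi-inverse. Both complexes are
locally finite and admit cocompact actions, $X$ is simply connected, and $Y$ is contractible. Extending cell by cell,
with uniformly bounded images of cells, we obtain proper maps
$$
f:Y^{(2)}\longrightarrow X,\qquad g:X\longrightarrow Y.
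$$
In the same way we obtain a homotopy with uniformly bounded tracks from $g\circ f$ to the inclusion $Y^{(2)}\to Y$.

The set $C=g^{-1}(y_0)$ is compact. Choose $a>0$ with $C\subseteq\eta^{-1}(-a,a)$, and put
$$
C'=\{x\in X\mid \Psi_t(x)\in C\text{ for some }t\in[0,2a+1]\}.
$$
The map $X\times[0,2a+1]\to X$ defined by the semiflow is an equivariant map between proper cocompact $G$-spaces, so
it is proper. Thus $C'$ is compact, and it contains $C$.

Apply Proposition~\ref{prop:high} with $H=A$ and $\chi=\ell$. After cellular approximation inside $Y^{\geq r}$, the
map $j$ sends $L^{(2)}$ into $Y^{(2)}\cap Y^{\geq r}$. Each compact subset of $Y$ is disjoint from $Y^{\geq r}$ for
large $r$. We may therefore choose $r$ so large that the map $\beta=f\circ j:L^{(2)}\to X$ misses $C'$, and that
$g\circ\beta$ is homotopic to $j|_{L^{(2)}}$ in $Y\setminus\{y_0\}$. Then the composition
$$
L^{(2)}\xrightarrow{\ \beta\ } X\setminus C\xrightarrow{\ g\ } Y\setminus\{y_0\}
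\xrightarrow{\ p\ } D\setminus\{x_0\}\xrightarrow{\ \rho\ } L
$$
is homotopic to the inclusion. Hence $\beta:L^{(2)}\to X\setminus C$ is injective on fundamental groups.

Cover $L^{(2)}$ by the open sets
$$
O_-=\{\eta\circ\beta<-a\},\qquad O_+=\{\eta\circ\beta>-a-1\}.
$$
The map $\beta$ sends $O_-$ into $\eta^{-1}(-\infty,-a)$, which is simply connected and disjoint from $C$. Since
$\beta$ misses $C'$, the homotopy $\Psi_t\circ\beta$, $0\leq t\leq2a+1$, stays in $X\setminus C$. It moves
$\beta(O_+)$ into $\eta^{-1}(a,\infty)$, which is also simply connected and disjoint from $C$. So every loop in $O_+$
or in $O_-$ becomes null-homotopic in $X\setminus C$, and is therefore null-homotopic in $L^{(2)}$. By
Lemma~\ref{lem:free}, $\pi_1(L)$ is free.
\end{proof}

\begin{obs}
If $G$ is $\F_n$-fibered with $n\geq3$, then Theorem~\ref{teo:qi} and \ref{b:torus}--\ref{b:artin} show that $L$ is
simply connected and that $\tilde H_i(L)$ is finite for $i<n$. We do not know whether these finite groups must vanish,
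as they do when $G$ has finite index in $A$.
\end{obs}

\begin{exam}
Let $L$ be a flag triangulation of the presentation complex of
$$
\langle x,y\mid x^3=y^5=(xy)^2\rangle,
$$
the binary icosahedral group, and let $A$ be the right-angled Artin group with nerve $L$. The presented group is
perfect and the complex has Euler characteristic one, so $L$ is acyclic. By~\cite{BB}, the kernel of $\ell:A\to\ZZ$ is
of type $\FP$ over $\ZZ$. By Theorem~\ref{teo:sigma}, the invariant $\Sigma^n(H;\ZZ)$ is dense for every $n$ and every
subgroup $H$ of finite index.

On the other hand, $\pi_1(L)$ has order $120$. Hence $\Sigma^2(H)=\emptyset$ for all such $H$, and by
Theorem~\ref{teo:qi} no group quasi-isometric to $A$ is $\F_2$-fibered. Moreover, $L$ is not a join, because a join of
two non-empty complexes has free fundamental group by Lemma~\ref{lem:free}. So Theorem~\ref{teo:normal} shows that
every non-trivial finitely presented normal subgroup of $H$ has finite index.

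Right-angled Artin groups are virtually RFRS~\cite{Agol}. Thus, for an RFRS group with a finite classifying space,
even a fibration with kernel of type $\FP$ over $\ZZ$ does not guarantee a virtual fibration with finitely presented
kernel.
\end{exam}

\end{document}
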